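\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Kk}{\mathbf{K}}
\newcommand{\Qk}{\mathbf{Q}}
\newcommand{\Indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Meet}{\mathsf{Meet}}
\newcommand{\Coset}{\mathsf{Coset}}
\newcommand{\Samp}{\mathsf{Samp}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\Sym}{\mathrm{Sym}}

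\title{Universally Composable Computation without Setup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Two-Party Cuts Are the Only Obstruction}

\begin{document}
\maketitle

\begin{abstract}
A cryptographic protocol is universally composable if a single simulator imitates it in every environment. Which functions have such a protocol when there is no trusted setup and no honest majority? For two parties the answer is known. For more parties one can split them into two corruptible groups and apply the two-party answer, but it was open whether this is the only obstruction.

We show that it is, for every number of parties, every adversary structure and every finite deterministic function $f$. A protocol exists if and only if each corruptible coalition $T$ with corruptible complement $U$ satisfies one of two conditions:
\begin{align*}
&f_T \text{ ignores } x_U, \qquad\text{or}\\
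&f_U \text{ ignores } x_T \text{ and, for some } a^\ast,\ f_T(a^\ast,x_U) \text{ determines } f_T(\cdot,x_U).
\end{align*}
If this holds, there is a protocol with statistical error $2^{-\kappa}$ that runs in time polynomial in $\kappa$. If it fails, no protocol is even computationally secure.

The environment can be viewed as the non-stochastic input of a Markov kernel, as in Forr\'e's transitional conditional independence. The proof's main step lets the parties generate a shared group element whose hidden part has one and the same conditional law under all cheating strategies. As an application we close the gap in the classification, due to Agarwal, Anand and Prabhakaran, of the functions computable with active and passive security at once.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In secure multiparty computation, $n$ parties evaluate a function of their private inputs. A coalition of cheating parties should achieve nothing that it could not also achieve if a trusted party did the evaluation. \emph{Universal composability} (UC), see \cite{Can01}, is the form of this requirement that survives when the protocol runs alongside arbitrary other protocols. With an honest majority every function has a UC protocol, see \cite{BGW88,RB89,Can01}. With a trusted setup and cryptographic assumptions the same is true against any number of cheaters, see \cite{CLOS02}. With neither, many tasks are impossible, see \cite{CF01,CKL06}. The problem is to determine what remains possible.

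For two parties it was solved in \cite{CKL06,PR08}. Information may flow in one direction only, and the receiver must have one input that tells it everything it could learn from any of its inputs. A function of $n$ parties must pass this test across every cut of the parties into two corruptible groups. Prabhakaran and Rosulek \cite{PR08} deduced that, against any number of corruptions, only two shapes are left: one party \emph{disseminates} information, or one party \emph{aggregates} it. These conditions were shown to be necessary, but not sufficient.

The aggregating case shows the difficulty. Several parties hold inputs, and a further party is to learn a function of them. For any single cut there is an easy protocol: the far side pools its inputs and sends what the near side is entitled to know. But the other cuts forbid this pooling, and one protocol has to serve all cuts. Agarwal, Anand and Prabhakaran \cite{AAP19} classified the functions that have a protocol which is both UC secure and passively secure, except for a gap in exactly this case. There was also reason to doubt that cuts tell the whole story, since for passive security alone they do not, see \cite{CI01}.

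Our approach can be phrased in the language of \cite{For21}. There, conditional independence in the presence of a non-stochastic input is defined as the existence of \emph{one} Markov kernel that serves \emph{all} values of the input. We take as input the environment, which comprises the honest parties' data and the cheaters' strategy. The aim is then to produce shared randomness whose hidden part is generated from the cheaters' part by a fixed kernel, whatever they did. A statement of this form can be used in the next step of a protocol without knowing the strategy, and so it can be carried through an induction.

\paragraph*{Contributions}
The main result, Theorem~\ref{thm:main}, says that a finite deterministic function has a UC protocol without setup if and only if it passes the two-party test across every cut with two corruptible sides. It covers all adversary structures, including every threshold. The same criterion governs statistical and computational security, and it can be checked from the function table.

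The new direction is sufficiency. It rests on Theorem~\ref{thm:samp}: every finite set of share vectors that is \emph{rectangular} across the relevant cuts can be sampled securely against active cheaters. To prove this we represent the shares as cosets in a finite group with many retractions and build the group element in layers. In each layer, cheating amounts to multiplying honest shares by errors that the simulator knows. These errors can be tested for without revealing anything about the hidden part.

As applications we describe the realizable functions explicitly when any number of parties may cheat, and we close the gap left in \cite{AAP19}.

\paragraph*{Overview}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:sampling} develops the sampling theorem, and Section~\ref{sec:criterion} states the criterion and gives the protocol. Section~\ref{sec:appl} contains the applications. Section~\ref{sec:comparison} relates the results and tools to earlier work, and Section~\ref{sec:discussion} discusses their limits. The proofs are in the appendices.

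\section{Protocols as Markov Kernels}
\label{sec:model}

\paragraph*{Notations}
The parties are $[n]=\{1,\dots,n\}$, $n\ge2$. Party $i$ has a finite non-empty input set $\Xcal_i$ and a finite output set $\Ycal_i$, which we endow with the structure of a cyclic group. We fix a function:
\[ f=(f_1,\dots,f_n):\ \Xcal=\prod_i\Xcal_i\ \to\ \Ycal=\prod_i\Ycal_i. \]
A set of parties as a subscript selects coordinates. For a coalition $T$ we write $U:=[n]\setminus T$ and $x=(a,b)$ with $a\in\Xcal_T$, $b\in\Xcal_U$. Permutations act on the right.

An \emph{adversary structure} $\Acal$ is a non-empty family of proper subsets of $[n]$ that is closed under taking subsets. We call $T\in\Acal$ \emph{balanced} if $U\in\Acal$, and \emph{small} otherwise. The empty set is small. Directly from the definitions:
\begin{equation}\label{eq:small}
\text{no small set contains the complement of a member of }\Acal.
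\end{equation}
In particular, no small set contains a balanced set.

\subsection{Transitional Conditional Independence}

\begin{Def}[Transitional conditional independence, see \cite{For21}]
Let $\Kk(A,B,C|\Theta)$ be a Markov kernel with non-stochastic input $\Theta$. We write $A\Indep B\mid C$ if there is a Markov kernel $\Qk(A|C)$, called a \emph{witness}, such that:
\[ \Kk(A,B,C|\Theta)=\Qk(A|C)\otimes\Kk(B,C|\Theta). \]
\end{Def}

The witness may not depend on the value of $\Theta$, and no distribution on $\Theta$ is involved. Our spaces are finite, so the measure theory of \cite{For21} will not be needed.

\subsection{Realizing a Functionality}

A \emph{protocol} is a fixed finite sequence of steps. In each step a prescribed party sends an element of a finite set, either privately to a prescribed party or by broadcast to all parties. The parties have independent private randomness and may draw uniformly from finite sets. There is no other setup. A party whose check fails broadcasts ``abort'', and then everybody stops with output $\bot$. A synchronous protocol is brought into this form by sending the messages of each round one after the other.

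A \emph{functionality} is a trusted process that takes the inputs of the honest parties $U$, talks to a \emph{simulator} acting for the corrupted parties $T$, and gives outputs to $U$. If $T\neq\emptyset$, the simulator may abort it at any time before these outputs are delivered.

\begin{Def}[Function evaluation]
In the functionality $\Eval(f)$, with honest inputs $x_U$, the simulator submits one $a\in\Xcal_T$ and receives $f_T(a,x_U)$. Unless it then aborts, the honest parties output $f_U(a,x_U)$.
\end{Def}

\begin{Def}[Realization]\label{def:realize}
An \emph{environment} for $T$ chooses the honest inputs, plays the parties of $T$ in an arbitrary way, receives the honest outputs at the end, and outputs a bit. In the \emph{real} execution it interacts with the honest parties. In the \emph{ideal} execution the honest inputs and outputs go to and come from the functionality, and all protocol messages are exchanged with a simulator, which cannot rewind the environment.

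A protocol \emph{$\varepsilon$-realizes} the functionality against $\Acal$ if for every $T\in\Acal$ there is a simulator $\Sim_T$ such that, for all environments, the probabilities of the bit $1$ in the two executions differ by at most $\varepsilon$. For $T=\emptyset$ this expresses correctness. The functionality is \emph{realizable} if for every $\kappa$ it is $2^{-\kappa}$-realized, with parties and simulators running in time polynomial in $\kappa$.
\end{Def}

\begin{Rem}[The environment as input]
It suffices to consider deterministic environments, and these form the input $\Theta$ in all independence statements below. A simulator consists of one kernel for each message, and none of these kernels may depend on $\Theta$. They can be viewed as witnesses of transitional conditional independences.
\end{Rem}

\begin{Rem}[Composition]\label{rem:composition}
If a protocol calls a functionality as a subroutine, the call may be replaced by a protocol that $\varepsilon$-realizes it, at a cost of $\varepsilon$, see \cite{Can01}. Indeed, the rest of the execution is an environment for the subroutine. So we may make polynomially many calls to realizable functionalities, and errors of size $\mathrm{poly}(\kappa)\,2^{-\kappa}$ are absorbed by increasing $\kappa$. When analyzing such a protocol, the environment takes the simulator's role in the calls.
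\end{Rem}

\begin{Rem}[Variants of the model]
Definition~\ref{def:realize} is UC security with abort against static corruptions, with two conveniences. First, all inputs are fixed at the start. This is no loss, because a protocol with a straight-line black-box simulator composes concurrently once the parties synchronize their start, see \cite{KLR10}. Second, we allow broadcast. It can be replaced by sending a value to everybody and comparing echoes, at the price that some honest parties may abort while others do not, see \cite{GL05}. Our impossibility proof uses neither convenience against the protocol. The criterion below is thus the same for private point-to-point channels alone.
\end{Rem}

\section{Sampling Shared States against Active Coalitions}
\label{sec:sampling}

\subsection{Finding a Common Element}

\begin{Def}[Common element]
Let $\Zcal$ be a finite ordered set. In $\Meet(\Zcal)$ each honest party inputs a subset $Z_i\subseteq\Zcal$. The simulator receives only $Z_U:=\bigcap_{i\in U}Z_i$. It aborts or names some $z\in Z_U$, which all honest parties output. If $T=\emptyset$, they output the first element of $Z_{[n]}$, or $\bot$ if there is none.
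\end{Def}

\begin{Lem}\label{lem:meet}
$\Meet(\Zcal)$ is realizable against every adversary structure.
\end{Lem}

The proof is in Appendix~\ref{app:tools}. It matters that the coalition learns nothing about the individual sets $Z_i$ beyond their intersection, not even from an abort.

\subsection{Retractive Covers}

We call the non-empty proper subsets of $[n]$ \emph{colours} and write $\Ccal$ for the set of colours.

\begin{Def}[Commuting family and its cover]
A \emph{commuting family} consists of subgroups $H_C$, $C\in\Ccal$, of a finite group $G$ such that $H_C$ and $H_{C'}$ commute elementwise whenever $C\cap C'=\emptyset$. Consider the product of copies of $G$ indexed by the subsets $L\subseteq\Ccal$. For $C\in\Ccal$ and $h\in H_C$ define a generator $\hat h$ \emph{of colour $C$} by:
\[ \hat h_L:=\begin{cases}h,&\text{if }C\in L,\\1,&\text{otherwise.}\end{cases} \]
The \emph{cover} $\Gamma$ is the group generated by all $\hat h$. For $I\subseteq\Ccal$, the subgroup $\Gamma_I$ is generated by those with colour in $I$. For a set $T$ of parties we put:
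\[ \Gamma_{(T)}:=\Gamma_{\{C\in\Ccal\,:\,C\cap T=\emptyset\}},\qquad \Gamma_{(i)}:=\Gamma_{(\{i\})}. \]
If $G$ acts on a set, then $\Gamma$ acts on it through the coordinate $L=\Ccal$.
\end{Def}

The coset $\gamma\Gamma_{(i)}$ will be party $i$'s \emph{share} of $\gamma\in\Gamma$. To build $\gamma$ in layers, list the subsets of $\Ccal$ as $L_0=\emptyset,L_1,\dots,L_M=\Ccal$ in order of non-decreasing size. Let $\Gamma^r$, $\Gamma^r_I$, $\Gamma^r_{(T)}$ be the projections onto the coordinates $L_0,\dots,L_r$, so that $\Gamma^0=1$ and $\Gamma^M=\Gamma$. Let $K_r$ be the kernel of $\Gamma^r\to\Gamma^{r-1}$.

\begin{Lem}[Properties of the cover]\label{lem:cover}
For all levels $r$, with $r\ge1$ in points 3 and 4:
\begin{enumerate}
\item $\Gamma^r_I\cap\Gamma^r_J=\Gamma^r_{I\cap J}$. In particular $\bigcap_{i\in T}\Gamma^r_{(i)}=\Gamma^r_{(T)}$ for $T\ne\emptyset$, and $\Gamma^r_{([n])}=1$.
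\item $\Gamma^r_{(T)}$ and $\Gamma^r_{(U)}$ commute elementwise.
\item If $L_r\subseteq I$, then $K_r\subseteq\Gamma^r_I$. Otherwise $K_r\cap\Gamma^r_I=1$.
\item Let $W_r$ be the union of the colours in $L_r$, and join $i,j\in W_r$ if some colour in $L_r$ contains both. If $K_r\neq1$, this graph is connected.
\end{enumerate}
\end{Lem}

The proof is in Appendix~\ref{app:tools}. By point 1, the shares of a coalition $T$ are equivalent to the single coset $\gamma\Gamma_{(T)}$.

\subsection{Sampling Cosets}

\begin{Def}[Coset sampling]
In $\Coset(\Gamma^r)$ the simulator chooses a left coset $c$ of $\Gamma^r_{(T)}$. The functionality draws $\gamma$ uniformly from $c$, and each honest party $i$ outputs $\gamma\Gamma^r_{(i)}$.
\end{Def}

So the cheaters may choose their own shares. What they cannot affect is the relation:
\begin{equation}\label{eq:invariant}
\gamma\Indep V\mid c,\qquad\text{with the uniform distribution on $c$ as witness,}
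\end{equation}
where $V$ is everything they have seen.

\begin{Thm}[Coset sampling]\label{thm:coset}
For every commuting family and every $r$, the functionality $\Coset(\Gamma^r)$ is realizable against every adversary structure.
\end{Thm}

The proof, in Appendix~\ref{app:sampling}, carries \eqref{eq:invariant} from one level to the next. The parties lift their shares along a spanning tree of $W_r$. A cheater can hand inconsistent lifts to different honest parties, and these cannot compare their shares directly without disclosing them. They therefore prepare many auxiliary copies. Each copy is, at random, either opened or linked to the main copy by a public translation. An inconsistent main copy fails at least one of the two tests.

\subsection{Rectangular Sets of States}

\begin{Def}[States]
Let $\Omega\subseteq\prod_i\Omega_i$ be a finite non-empty set of \emph{states}. It is \emph{rectangular at $T$} if, splitting states into their $T$-part and $U$-part:
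\[ (u,v),\ (u,v'),\ (u',v)\in\Omega\quad\implies\quad(u',v')\in\Omega. \]
In $\Samp(\Omega)$, for $T\ne\emptyset$, the simulator chooses the $T$-part of a state. The functionality draws a state with this $T$-part uniformly, and each honest party outputs its coordinate. For $T=\emptyset$ the state is drawn from a fixed distribution on $\Omega$, whose choice will play no role.
\end{Def}

\begin{Thm}[Sampling rectangular sets]\label{thm:samp}
If $\Omega$ is rectangular at every balanced coalition, then $\Samp(\Omega)$ is realizable against $\Acal$, for a suitable distribution in the case $T=\emptyset$.
\end{Thm}

The proof is in Appendix~\ref{app:sampling}.

\section{The Cut Criterion}
\label{sec:criterion}

\subsection{Statement of the Criterion}

\begin{Def}[Cut criterion]
The \emph{residual function} of $b\in\Xcal_U$ is $f_T(\cdot,b)$. An input $a\in\Xcal_T$ is \emph{revealing} if for all $b,b'\in\Xcal_U$:
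\[ f_T(a,b)=f_T(a,b')\quad\implies\quad f_T(\cdot,b)=f_T(\cdot,b'). \]
We say that $f$ satisfies the \emph{cut criterion} for $\Acal$ if every balanced $T$ satisfies at least one of:
\begin{enumerate}
\item[(A)] $f_T$ does not depend on $x_U$;
\item[(B)] $f_U$ does not depend on $x_T$, and $T$ has a revealing input.
\end{enumerate}
\end{Def}

\begin{Thm}[Characterization of the realizable functions]\label{thm:main}
For every $n\ge2$, every adversary structure $\Acal$ and every finite function $f$, the following are equivalent:
\begin{enumerate}
\item $f$ satisfies the cut criterion for $\Acal$.
\item $\Eval(f)$ is realizable against $\Acal$.
\item Some protocol $\varepsilon$-realizes $\Eval(f)$ against $\Acal$ with $\varepsilon<1/(3|\Xcal|)$.
\end{enumerate}
\end{Thm}

The implication $2\Rightarrow3$ is trivial. The implication $3\Rightarrow1$ is the splitting argument of \cite{CKL06,PR08}, which we include in Appendix~\ref{app:necessity}. The implication $1\Rightarrow2$ is proved in Appendix~\ref{app:evaluation}.

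\begin{Rem}[Computational security]
The proof of $3\Rightarrow1$ only uses environments that run the honest code or a simulator. It therefore applies, for large $\kappa$, to polynomial-time protocols and simulators that are secure only against polynomial-time environments. So cryptographic assumptions do not enlarge the class of realizable functions.
\end{Rem}

\subsection{The Protocol}

We use the same construction for every $f$, whether or not the criterion holds. Let $\Res(f)$ be the variant of $\Eval(f)$ in which the simulator of a \emph{balanced} coalition first receives the residual function $f_T(\cdot,x_U)$. For small coalitions nothing changes.

\begin{Thm}[Residual evaluation]\label{thm:res}
$\Res(f)$ is realizable against $\Acal$, for every $f$ and every $\Acal$.
\end{Thm}

The proof is in Appendix~\ref{app:evaluation}. We describe the protocol here. For a colour $C$ with complement $T$ let $H_C$ be the following group of permutations of $\Xcal_C$:
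\begin{equation}\label{eq:H}
H_C:=\begin{cases}
1,&\text{if }T\notin\Acal,\\
\Sym(\Xcal_C),&\text{if $T$ is small},\\
\{h: f_T(\cdot,bh)=f_T(\cdot,b)\text{ for all }b\},&\text{if $T$ is balanced}.
\end{cases}
\end{equation}
These groups act on $\Xcal$ through the coordinates in $C$, so they form a commuting family. Let $\Gamma$ be its cover. A \emph{state} consists of an element $\gamma\in\Gamma$, a \emph{pad} $p:\Xcal\to\Ycal$, and \emph{pieces} $q_S:\Xcal\to\Ycal$, one for each small set $S$, such that:
\begin{equation}\label{eq:state}
q(z):=\sum_{S\text{ small}}q_S(z)=f(z\gamma)+p(z)\qquad\text{for all }z\in\Xcal.
\end{equation}
Party $i$'s coordinate of the state consists of $\gamma\Gamma_{(i)}$, the component $p_i$ of the pad, and the pieces $q_S$ with $i\notin S$. These coordinates together determine the state. Let $\Omega$ be the set of all states. The protocol has three steps.
\begin{enumerate}
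\item Call $\Samp(\Omega)$.
\item Call $\Meet(\Xcal)$ with the sets $Z_i:=\{z\in\Xcal:(z\gamma)_i=x_i\}$, obtaining $z$. Party $i$ can compute $Z_i$, since $\Gamma_{(i)}$ fixes the $i$-th coordinate.
\item Each party broadcasts $q_S(z)$ for all pieces it holds. If two announcements for the same $S$ differ, everybody aborts. Otherwise party $i$ outputs $q(z)_i-p_i(z)$.
\end{enumerate}

\section{Applications}
\label{sec:appl}

The proofs for this section are in Appendix~\ref{app:appl}.

\subsection{Any Number of Corruptions}

For $i\neq j$ we say that $i$ \emph{influences} $j$ if $f_j$ depends on $x_i$.

\begin{Cor}[Dissemination and aggregation]\label{cor:all}
Let $\Acal$ consist of all proper subsets of $[n]$. Then $\Eval(f)$ is realizable if and only if one of the following holds:
\begin{enumerate}
\item All influences start at one party $d$, and every other single party has a revealing input.
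\item All influences end at one party $d$, and every proper coalition containing $d$ has a revealing input.
\end{enumerate}
\end{Cor}

\begin{Eg}
Let one party have no input and be the only one with an output. The maximum of the other parties' inputs, taken from $\{1,\dots,k\}$, is realizable, because the input $(1,\dots,1)$ is revealing for every coalition. The majority of three bits is not. A coalition of the receiver and one voter learns the AND or the OR of the other two bits, and neither determines the other.
\end{Eg}

\subsection{Active and Passive Security at Once}

UC security allows the simulator to replace the coalition's input, so it does not imply privacy against parties that follow the protocol. A protocol is \emph{$\varepsilon$-private} if, for every $T\in\Acal$, the views of $T$ in honest executions on $x$ and $x'$ are within total variation distance $\varepsilon$ whenever $x_T=x'_T$ and $f_T(x)=f_T(x')$. Following \cite{AAP19}, we call $f$ \emph{strongly realizable} if for every $\varepsilon>0$ one protocol both $\varepsilon$-realizes $\Eval(f)$ and is $\varepsilon$-private.

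\begin{Cor}[Strong security]\label{cor:strong}
A function is strongly realizable against $\Acal$ if and only if it satisfies the cut criterion and every input of every balanced coalition is revealing.
\end{Cor}

In \cite{AAP19}, a \emph{commuting permutation system} consists of sets $\Xcal_1,\dots,\Xcal_m$ of permutations of a finite set with a base point $o$, such that for $\pi_i\in\Xcal_i$ the point $o\pi_1\cdots\pi_m$ does not depend on the order of the factors. The associated aggregating function delivers this point to a further party without input. Being of this form is shown there to be necessary, and a stronger condition involving subgroups is shown to be sufficient. The necessary condition is in fact the right one.

\begin{Cor}[Commuting permutation systems]\label{cor:cps}
The aggregating function of every commuting permutation system is strongly realizable against any number of corruptions.
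\end{Cor}

\section{Comparison to Earlier Results}
\label{sec:comparison}

\subsection{Characterizations}

Table~\ref{tab} summarizes what was known. If there is no balanced coalition, the cut criterion is empty. This is the condition of \cite{HM00} that no two corruptible sets cover all parties, and it includes an honest majority. For $n=2$ the criterion is that of \cite{CKL06,PR08}. Theorem~\ref{thm:main} fills in everything between and beyond these two cases.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
reference & parties & corruptions & result\\
\hline
\cite{BGW88,RB89,Can01} & any & a minority & all functions\\
\cite{CKL06,PR08} & two & either party & characterization\\
\cite{PR08} & any & any number & necessary conditions\\
\cite{AAP19} & any & any number & strong security, gap for aggregation\\
this paper & any & any structure & characterization, UC and strong\\
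\hline
\end{tabular}
\caption{Composable evaluation of finite functions without setup.}
\label{tab}
\end{table}

There is no conflict with \cite{CI01}, where cuts are shown not to characterize passive privacy. A passively private two-party protocol may need a long conversation, so it leaves open how the conversations across different cuts are to be interleaved. A UC-realizable function needs only one transfer of information across each balanced cut, and our protocol performs all these transfers in a single call to $\Meet$.

\subsection{Tools}

Several ingredients are borrowed. The pairwise masks behind Lemma~\ref{lem:meet} are those of \cite{Cha88}. Residual functions as a measure of leakage appear in \cite{HLP11,HIKR18}, and \cite{HIKR18} also lets a party veto by adding a random summand. The padded table in \eqref{eq:state} is modelled on the one-time truth tables of \cite{IKMOP13}, and its pieces form a replicated sharing, see \cite{ISN87}. Finite groups in which deleting generators is a homomorphism are used in \cite{JS06,ABO22}. The choice between opening and linking a random copy is the one in the zero-knowledge proof for graph isomorphism, see \cite{GMW91}. What is added here is the use of such groups to sample shares among actively cheating parties, and the resulting proof of sufficiency.

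\section{Discussion}
\label{sec:discussion}

We have determined which finite deterministic functions can be evaluated with universally composable security and without setup. The obstructions that are visible to two parties turn out to be the only ones.

The result concerns feasibility. For fixed $f$ the protocol is polynomial in $\kappa$, but the degree of the polynomial is doubly exponential in $n$, and the constants are enormous. Finding practical protocols for natural subclasses is a separate problem.

We assumed static corruptions, a small positive error, and security with abort. We have not treated randomized or reactive functionalities. Theorem~\ref{thm:samp} does not refer to any function, so it may be of use for these as well.

\appendix

\section{Proofs - Necessity of the Cut Criterion}
\label{app:necessity}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $3\Rightarrow1$]
Let $T$ be balanced, so that both $\Sim_T$ and $\Sim_U$ exist. Fix $(a,b)\in\Xcal$. In each experiment below, \emph{success} means that the $T$-side outputs $f_T(a,b)$ and the $U$-side outputs $f_U(a,b)$.

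An honest execution succeeds with probability at least $1-\varepsilon$. Regard it as a real execution in which $T$ is corrupted and the environment runs the honest code on $a$. By security against $T$, we may replace the $U$-side by $\Sim_T$ together with a copy of $\Eval(f)$ holding the honest input $b$. The success probability is then at least $1-2\varepsilon$.

The new experiment is a real execution in which $U$ is corrupted and the environment runs $\Sim_T$ and its copy of $\Eval(f)$. By security against $U$, we may replace the $T$-side by $\Sim_U$ together with a second copy of $\Eval(f)$ holding the honest input $a$. The success probability is now at least $1-3\varepsilon$.

In this last experiment the two simulators talk to each other, and neither depends on $(a,b)$. Since $3\varepsilon|\Xcal|<1$, we can fix their randomness so that the experiment succeeds for all $(a,b)$. Then $\Sim_T$ submits some $a'$ to the first copy and $\Sim_U$ submits some $b'$ to the second, and:
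\[ f_U(a',b)=f_U(a,b),\qquad f_T(a,b')=f_T(a,b). \]
Nothing depends on $(a,b)$ before the first submission. Suppose that $\Sim_T$ submits first. Then $a'=a^\ast$ is a constant, and $b'=\varphi(f_T(a^\ast,b))$ for some function $\varphi$. The first equation shows that $f_U$ does not depend on $x_T$. The second shows that $a^\ast$ is revealing. So $T$ satisfies (B). If $\Sim_U$ submits first, then $b'$ is a constant, and the second equation shows that $T$ satisfies (A).
\end{proof}

\section{Proofs - Common Elements and Retractive Covers}
\label{app:tools}

\begin{proof}[Proof of Lemma~\ref{lem:meet}]
For every receiver $j\in[n]$ and every $z\in\Zcal$, the parties do the following with fresh randomness.
\begin{enumerate}
\item For each pair $i<k$, party $i$ sends party $k$ a uniform \emph{mask} $\rho_{ik}=\rho_{ki}\in\mathbb F_2^\kappa$.
\item Party $i$ puts $w_i:=0$ if $z\in Z_i$, and otherwise draws $w_i\in\mathbb F_2^\kappa$ uniformly. It sends $m_i:=w_i+\sum_{k\ne i}\rho_{ik}$ to $j$.
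\item Party $j$ forms the sum $\sum_{i\in[n]}m_i$.
\end{enumerate}
After all these runs, each $j$ broadcasts the first $z$ for which its sum was zero, or aborts if there is none. If all announcements agree, this is the output. Otherwise everybody aborts.

The simulator knows $Z_U$, and it generates or receives all masks between $T$ and $U$. In each run, $w_U:=\sum_{i\in U}w_i$ is zero if $z\in Z_U$ and uniform otherwise.

Let $j\in T$. The masks between honest parties make $(m_i)_{i\in U}$ uniform subject to its sum. This sum is $w_U$ plus the masks between $T$ and $U$. So the simulator can sample these messages exactly.

Let $j\in U$. The coalition sees only masks in this run. The sum formed by $j$ is $w_U+e$, where $e$ is the sum of the corrupted parties' messages $m_i$ and of the masks between $T$ and $U$. The simulator knows $e$, and $e$ is independent of this run's $w_U$. It treats the sum as zero if and only if $z\in Z_U$ and $e=0$. This is wrong with probability at most $2^{-\kappa}$.

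Thus, except with probability $n|\Zcal|2^{-\kappa}$, the simulator reproduces all honest messages and announcements, and the announced elements lie in $Z_U$. It names the common announcement or aborts. For $T=\emptyset$ we have $e=0$, which gives correctness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
For $I\subseteq\Ccal$ define $\rho_I(\gamma)_L:=\gamma_{L\cap I}$. The list $L_0,\dots,L_r$ is closed under taking subsets, so this is a homomorphism on the product of the first $r+1$ coordinates. It fixes the generators with colour in $I$ and sends the others to $1$. Hence $\rho_I$ maps $\Gamma^r$ onto $\Gamma^r_I$, its fixed points in $\Gamma^r$ are exactly $\Gamma^r_I$, and $\rho_I\rho_J=\rho_{I\cap J}$.

1. An element fixed by $\rho_I$ and $\rho_J$ is fixed by $\rho_{I\cap J}$. The other inclusion is clear.

2. The two groups are generated by colours contained in $U$ and in $T$, respectively. Such generators commute in every coordinate.

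3. An element $\mu\in K_r$ is trivial in all coordinates before $L_r$. If $L_r\subseteq I$, then $\rho_I(\mu)=\mu$. Otherwise $L_r\cap I$ comes before $L_r$, so $\rho_I(\mu)=1$.

4. If the graph is disconnected, then $L_r$ splits into non-empty parts $L'$ and $L''$ such that each colour of $L'$ is disjoint from each colour of $L''$. The identity $\gamma_{L_r}=\gamma_{L'}\gamma_{L''}$ holds on generators. Both sides are homomorphisms, because the coordinates $L'$ and $L''$ take values in commuting subgroups of $G$. So it holds on $\Gamma^r$. Since $L'$ and $L''$ come before $L_r$, we get $K_r=1$.
\end{proof}

\section{Proofs - Sampling}
\label{app:sampling}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
We use induction on $r$. The case $r=0$ is trivial. For the induction step write $\Gamma$, $K$, $W$ for $\Gamma^r$, $K_r$, $W_r$, and let a bar denote the projection to level $r-1$. If $K=1$, the projection is an isomorphism and there is nothing to do. Otherwise fix a rooted spanning tree of the connected graph on $W$. For a tree edge $\{i,j\}$ put:
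\[ \Gamma_{ij}:=\Gamma_{\{C\,:\,\{i,j\}\not\subseteq C\}}. \]
This group contains $\Gamma_{(i)}$ and $\Gamma_{(j)}$. By Lemma~\ref{lem:cover}:
\[ K\cap\Gamma_{ij}=1,\qquad K\cap\Gamma_{(i)}=1\ \text{ for }i\in W,\qquad K\subseteq\Gamma_{(i)}\ \text{ for }i\notin W. \]
For a subgroup $\Lambda\le\Gamma$, a \emph{lift} of $\bar\gamma\bar\Lambda$ is a coset of $\Lambda$ that projects onto it. As $K$ is normal, the lifts are the cosets $\mu\gamma\Lambda$ with $\mu\in K$. They are pairwise distinct if $K\cap\Lambda=1$, and they all coincide if $K\subseteq\Lambda$.

\emph{The protocol.}
\begin{enumerate}
\item Call $\Coset(\Gamma^{r-1})$ once for a \emph{main} copy, and once for each of the \emph{auxiliary} copies $(v,k)$, where $v\in[n]$ and $1\le k\le\kappa$.
\item Lift every copy as follows. Parties outside $W$ take the unique lift of their share. The root takes a uniformly random lift. Along each tree edge, the parent $i$ sends its child $j$ the coset of $\Gamma_{ij}$ that contains $i$'s lifted share. The child takes the unique lift of its own share inside this coset, and aborts if there is none.
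\item Each party $v$ broadcasts uniform bits $e_{v,1},\dots,e_{v,\kappa}$.
\item Let $\sigma_i$ and $\sigma'_i$ be party $i$'s lifted shares of the main copy and of the copy $(v,k)$. If $e_{v,k}=0$, \emph{open} this copy: all parties broadcast $\sigma'_i$, and they abort unless these cosets have a common element. If $e_{v,k}=1$, \emph{link} it: call $\Meet(\Gamma)$ with the sets
\[ D_i:=\{\delta\in\Gamma:\delta\sigma'_i=\sigma_i\}, \]
and abort if this call aborts.
\item Party $i$ outputs $\sigma_i$.
\end{enumerate}
If everybody is honest, step 2 produces in each copy the shares of a uniformly random lift of a uniform element of $\bar\Gamma$. This is a uniform element of $\Gamma$. All tests pass, so the protocol is correct. From now on let $T\neq\emptyset$.

\emph{Step 1: lifting.} Consider one copy. The environment has chosen a coset $\bar c$ of $\bar\Gamma_{(T)}$, and $\bar\gamma$ is uniform on $\bar c$. We show that the simulator can produce the coalition's view of the lifting, together with a coset $c$ of $\Gamma_{(T)}$ and \emph{errors} $\mu_i\in K$ for $i\in W\cap U$, with the following property. Unless there is an abort, the honest lifted shares are
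\begin{equation}\label{eq:errors}
\mu_i\gamma\Gamma_{(i)}\ \text{ for }i\in W\cap U,\qquad\gamma\Gamma_{(i)}\ \text{ for }i\in U\setminus W,
\end{equation}
where $\gamma$ is uniform on $c$ given the view and the errors.

Suppose $W\cap T=\emptyset$. Then the coalition takes no part in the lifting, and $K\subseteq\Gamma_{(T)}$. The honest parties obtain the shares of a uniform lift $\gamma$ of $\bar\gamma$. This $\gamma$ is uniform on the preimage $c$ of $\bar c$, which is a coset of $\Gamma_{(T)}$. All errors are $1$.

Suppose $W\cap T\ne\emptyset$. Then $K\cap\Gamma_{(T)}=1$. The simulator fixes any lift $c$ of $\bar c$. The projection $c\to\bar c$ is bijective, so the lift $\gamma\in c$ of $\bar\gamma$ is uniform on $c$. Define the errors by \eqref{eq:errors}. An honest root has a uniform error, independent of $\gamma$. An honest child of an honest parent inherits the parent's error. If one end of a tree edge $\{i,j\}$ is corrupted, then $\Gamma_{(T)}\subseteq\Gamma_{ij}$, so $\gamma\Gamma_{ij}=c\,\Gamma_{ij}$ is known to the simulator. An honest parent $i$ therefore sends the known coset $\mu_ic\,\Gamma_{ij}$. An honest child $j$ accepts exactly the messages $\mu c\,\Gamma_{ij}$ with $\mu\in K$, and then $\mu_j=\mu$. So the messages, the errors and the aborts can all be generated without $\gamma$.

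It follows that, given everything up to the end of step 3, the elements $\gamma$ of the different copies are independent and uniform on their cosets. Call a copy \emph{consistent} if all its errors are equal.

\emph{Step 2: what linking reveals.} Let $\gamma,\mu_i$ belong to the main copy and $\gamma',\mu'_i$ to an auxiliary copy. Put $\Delta:=\gamma\Gamma_{(U)}\gamma'^{-1}$ and $D_U:=\bigcap_{i\in U}D_i$. We have:
\[ D_i=\mu_i\gamma\Gamma_{(i)}\gamma'^{-1}\mu_i'^{-1}\ \text{ for }i\in W\cap U,\qquad D_i=\gamma\Gamma_{(i)}\gamma'^{-1}\ \text{ for }i\in U\setminus W. \]
If $W\cap U=\emptyset$, then $D_U=\Delta$ by Lemma~\ref{lem:cover}. Otherwise we claim:
\begin{equation}\label{eq:DU}
D_U=\{\delta:\ \text{there is }\delta_1\in\Delta\text{ with }\delta=\mu_i\delta_1\mu_i'^{-1}\text{ for all }i\in W\cap U\}.
\end{equation}
An element of the right-hand side clearly lies in $D_i$ for $i\in W\cap U$. It also lies in $D_i$ for $i\in U\setminus W$, since this set contains $\delta_1$ and is a union of cosets of $K$.

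Conversely let $\delta\in D_U$. By Lemma~\ref{lem:cover} at level $r-1$ we have $\bar\delta\in\bar\gamma\bar\Gamma_{(U)}\bar\gamma'^{-1}$, so some $\delta_1\in\Delta$ has $\bar\delta_1=\bar\delta$. For $i\in W\cap U$, both $\mu_i^{-1}\delta\mu'_i$ and $\delta_1$ lie in $\gamma\Gamma_{(i)}\gamma'^{-1}$ and have the same projection. The projection is injective on this set, so the two are equal. This proves \eqref{eq:DU}.

\emph{Step 3: the tests preserve \eqref{eq:invariant}.} Write $\gamma=\gamma_\ast g$ and $\gamma'=\gamma'_\ast g'$, with known representatives $\gamma_\ast,\gamma'_\ast$ of the two cosets and independent uniform $g,g'\in\Gamma_{(T)}$. Since $\Gamma_{(T)}$ commutes with $\Gamma_{(U)}$:
\[ \Delta=\gamma_\ast\,(gg'^{-1})\,\Gamma_{(U)}\,\gamma_\ast'^{-1}. \]
By Step 2, a linked copy thus reveals only a known function of $gg'^{-1}$. An opened copy reveals only a known function of $g'$. These elements, one for each auxiliary copy, are uniform on $\Gamma_{(T)}$, mutually independent, and jointly independent of $g$. The simulator draws them itself and so simulates step 4 exactly. At the end, for every environment, $\gamma$ is still uniform on $c$ given the view and the errors.

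\emph{Step 4: inconsistency is detected.} Suppose that the main copy is inconsistent, and consider an auxiliary copy.

If this copy is consistent, then $D_U=\emptyset$, because \eqref{eq:DU} would otherwise make all $\mu_i$ equal. So linking it causes an abort.

If it is inconsistent, then opening it causes an abort. Indeed, suppose that the honest shares $\sigma'_i$ have a common element $\gamma''$. Its projection lies in $\bar\gamma'\bar\Gamma_{(U)}$, so $\gamma''=\nu\gamma'k$ with $\nu\in K$ and $k\in\Gamma_{(U)}$. For $i\in W\cap U$ this gives $\nu\gamma'\Gamma_{(i)}=\mu'_i\gamma'\Gamma_{(i)}$ and hence $\mu'_i=\nu$, a contradiction.

All errors are fixed before the bits are drawn. Take any honest party $v$. Each of its $\kappa$ bits has at most one value that avoids an abort. So the probability that the main copy is inconsistent and there is no abort is at most $2^{-\kappa}$.

\emph{Step 5: conclusion.} If there was an abort, or if the main copy is inconsistent, the simulator aborts. Otherwise let $\mu$ be the common error, with $\mu:=1$ if $W\cap U=\emptyset$. The simulator submits the coset $\mu c$. In the real execution the honest outputs are the shares of $\mu\gamma$, which by Step 3 is uniform on $\mu c$. So the two executions differ by at most $2^{-\kappa}$.

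Each level makes $n\kappa+1$ calls to the previous level and at most $n\kappa$ calls to $\Meet$. The number of levels and the groups do not depend on $\kappa$. Remark~\ref{rem:composition} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samp}]
For a colour $C$ with complement $T$ define $H_C\le\Sym(\Omega)$ as follows. If $T\notin\Acal$, it is trivial. If $T$ is small, it consists of all permutations that fix the $T$-part of every state. If $T$ is balanced, it consists of those permutations that fix the $T$-part and for which the new $C$-part is a function of the old $C$-part alone.

These groups form a commuting family. Let $C,C'$ be disjoint, with both groups non-trivial. Then both complements lie in $\Acal$. Since $C$ is contained in the complement of $C'$, we get $C\in\Acal$, and likewise $C'\in\Acal$. So both complements are balanced. The two groups then change disjoint sets of coordinates, each as a function of those coordinates alone, and so they commute.

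For non-empty $T\in\Acal$, the group $H_U$ is transitive on the states with a given $T$-part. This is clear if $T$ is small. Let $T$ be balanced and $(u,v),(u,v')\in\Omega$. By rectangularity, $(u',v)\in\Omega$ holds if and only if $(u',v')\in\Omega$. So exchanging the $U$-parts $v$ and $v'$ wherever they occur defines an element of $H_U$.

Let $\Gamma$ be the cover and fix $s^0\in\Omega$. The parties call $\Coset(\Gamma)$, and party $i$ outputs $(s^0\gamma)_i$. This depends only on $\gamma\Gamma_{(i)}$, since colours that avoid $i$ fix the $i$-th coordinate.

The group $\Gamma_{(T)}$ fixes $T$-parts, and its action contains $H_U$. So its orbits are exactly the sets of states with a given $T$-part. If $\gamma$ is uniform on a coset $c$ of $\Gamma_{(T)}$, then $s^0\gamma$ is uniform on one such orbit. The simulator submits the $T$-part of this orbit, which it computes from $c$.
\end{proof}

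\section{Proofs - Function Evaluation}
\label{app:evaluation}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
We use the groups \eqref{eq:H} and the states \eqref{eq:state}.

\emph{Step 1: for non-empty $T\in\Acal$, the group $\Gamma_{(T)}$ acts on $\Xcal$ as $H_U$.} We have to show $H_C\subseteq H_U$ for every colour $C\subseteq U$. Let $T'\supseteq T$ be the complement of $C$. The claim is clear if $T'\notin\Acal$ or if $T$ is small. Otherwise $T'\in\Acal$ and $C\subseteq U\in\Acal$, so $T'$ is balanced. Then $H_C$ preserves $f_{T'}$, and hence $f_T$.

\emph{Step 2: $\Omega$ is rectangular at every balanced $T$.} Let $s,\tilde s,\hat s$ be states such that $\tilde s$ has the $T$-part of $s$ and $\hat s$ has the $U$-part of $s$. By \eqref{eq:small}, each of $T$ and $U$ holds every piece. So the three states have the same pieces. Their group elements are $\gamma$, $\gamma g$ and $\gamma k$, with $g\in\Gamma_{(T)}$ and $k\in\Gamma_{(U)}$.

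Combine these pieces with the element $\gamma gk=\gamma kg$ and the pad $(\hat p_T,\tilde p_U)$. By Step 1, $g$ preserves $f_T$ and $k$ preserves $f_U$. So the $T$-components of \eqref{eq:state} hold because they hold for $\hat s$, and the $U$-components hold because they hold for $\tilde s$. We have obtained a state with the $T$-part of $\hat s$ and the $U$-part of $\tilde s$.

By Theorem~\ref{thm:samp} and Lemma~\ref{lem:meet}, we may now treat both calls in the protocol as ideal. If everybody is honest, then $z\gamma=x$, and \eqref{eq:state} shows that the outputs are correct. Let $T\in\Acal$ be non-empty.

\emph{Step 3: the hidden part of the state.} The environment chooses the $T$-part of a state. This determines a coset $\gamma_0\Gamma_{(T)}$.

If $T$ is balanced, it holds all pieces. For every $\gamma$ in the coset there is exactly one completion: $f_T(z\gamma)$ is constant on the coset, and \eqref{eq:state} determines $p_U$.

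If $T$ is small, it lacks the pieces $q_S$ with $S\supseteq T$. There is at least one of these, namely for $S=T$. So every choice of $\gamma$ in the coset and of $p_U$ has the same number of completions. Thus $\gamma$ and $p_U$ are independent and uniform, and the missing pieces are uniform subject to \eqref{eq:state}.

In both cases $\gamma=\gamma_0g$ with $g$ uniform on $\Gamma_{(T)}$. By Step 1, $g$ acts as a uniform element $h\in H_U$.

\emph{Step 4: the call to $\Meet$.} The coalition receives:
\[ Z_U=\{z:(z\gamma_0)_U=\tilde b\},\qquad \tilde b:=x_Uh^{-1}. \]
The element $\tilde b$ is uniform on the $H_U$-orbit of $x_U$, for every environment. If $T$ is small, this orbit is all of $\Xcal_U$. If $T$ is balanced, it is the set of inputs with the same residual function as $x_U$, which the simulator has received. So the simulator can draw $\tilde b$.

If the environment does not abort, it names some $z\in Z_U$. Put $a:=(z\gamma_0)_T$. Then $z\gamma=(a,x_U)$. The simulator submits $a$ and receives $f_T(a,x_U)$.

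\emph{Step 5: the opening.} If $T$ is balanced, the simulator already knows all pieces. Let $T$ be small. The view so far depends on the hidden part of the state only through $\gamma$. Given $\gamma$ and this view, $p_U(z)$ is uniform. Hence the missing values $q_S(z)$ are uniform subject to the single condition:
\[ q(z)_T=f_T(a,x_U)+p_T(z). \]
The simulator knows the right-hand side and draws them accordingly.

By \eqref{eq:small}, every piece is held by an honest party. So a false announcement causes an abort, which the simulator sees and passes on. Without an abort, the honest parties output $f_U(z\gamma)=f_U(a,x_U)$, as in the ideal execution. The simulation is therefore exact when the two calls are ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $1\Rightarrow2$]
By Theorem~\ref{thm:res}, it suffices to show that a simulator with access to $\Eval(f)$ can imitate access to $\Res(f)$. For small $T$ the two functionalities coincide. Let $T$ be balanced.

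In case (A), the residual function is the same for all $x_U$ and is known in advance.

In case (B), the simulator submits a revealing input $a^\ast$ at the start and computes the residual function from the answer. It answers the later submission $a$ by evaluating this function, and it passes on any abort. The honest outputs are right because $f_U(a^\ast,x_U)=f_U(a,x_U)$.
\end{proof}

\section{Proofs - Applications}
\label{app:appl}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Every non-empty proper coalition is balanced. Suppose that $i$ influences $j$ and $k$ influences $l$, with $i\ne k$ and $j\neq l$. Then influence crosses the cut $T=\{i,l\}$ in both directions, which violates the criterion. So any two influences share their source or their target. It follows that all influences share their source, or all share their target.

Suppose that all influences start at $d$. Coalitions containing $d$ satisfy (A). For a coalition $T$ without $d$, the function $f_U$ does not depend on $x_T$, and $f_j$ depends only on $(x_j,x_d)$ for $j\in T$. So revealing inputs of the single members of $T$ combine to a revealing input of $T$.

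Suppose that all influences end at $d$. Coalitions without $d$ satisfy (A). For the others, $f_U$ does not depend on $x_T$.

Finally, under (A) every input is revealing, so the criterion always implies that each coalition has a revealing input. In both cases the criterion thus reduces to the stated condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
\emph{Necessity.} The cut criterion holds by Theorem~\ref{thm:main}. Let $T$ be balanced. Under (A) every input is revealing, so assume that $f_U$ does not depend on $x_T$. Let $f_T(a,b)=f_T(a,b')$ and let $a'\in\Xcal_T$ be arbitrary. Take a protocol with $\varepsilon<1/5$.

Let $\Pi$ be the list of messages that cross the cut, including all broadcasts. It is part of the views of both sides. By privacy for $U$, $T$ and $U$, in this order, consecutive laws of $\Pi$ at the inputs
\[ (a',b),\quad(a,b),\quad(a,b'),\quad(a',b') \]
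are within $\varepsilon$ of each other.

The event $\{\Pi=\pi\}$ is the product of a condition on the input and randomness of $T$ and a condition on those of $U$. Hence the view $V_T$ satisfies $V_T\Indep x\mid(x_T,\Pi)$, with $x$ as the non-stochastic input. This is an instance of the global Markov property in \cite{For21}. So the laws of the outputs of $T$ at $(a',b)$ and $(a',b')$ are within $3\varepsilon$. Each output is correct with probability at least $1-\varepsilon$, which forces $f_T(a',b)=f_T(a',b')$.

\emph{Sufficiency.} We show that the protocol of Section~\ref{sec:criterion} is also private. The view of $T$ in an honest execution is what an environment sees that runs the honest code. By Theorem~\ref{thm:res} it is close to the view produced by the simulator for $\Res(f)$.

If $T$ is balanced, the simulator uses $x_U$ only through the residual function. Since $x_T$ is revealing, this is determined by $x_T$ and $f_T(x)$.

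If $T$ is small and non-empty, all colours contained in $T$ have trivial groups. So $\Gamma_{(U)}=1$, and the honest shares determine $\gamma$. In an honest execution $z\gamma=x$ holds, up to the errors of the two subroutines. This event depends only on $x$ and on the honest parties' outputs from the subroutines. Its probability therefore changes by at most these errors when the subroutines are replaced by their functionalities. On this event the simulator submits $a=x_T$ and receives $f_T(x)$.

In both cases the view is, up to an error that tends to $0$ with $\kappa$, generated from $(x_T,f_T(x))$ by one kernel.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cps}]
Coalitions without the receiver have no output and satisfy (A). For a coalition $T$ containing the receiver, the complement has no output. Write $\pi_a$ and $\pi_b$ for the products of the permutations in $a$ and $b$. The receiver's output is $(o\pi_b)\pi_a$. Since $\pi_a$ is injective, for every $a$ this determines $o\pi_b$, and hence the residual function. So every input is revealing, and Corollary~\ref{cor:strong} applies.
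\end{proof}

\end{document}
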